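\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\prt}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{\Large\bf On the transverse instability of multiphase waves in the (2+1)-dimensional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transverse stability analysis of Whitham theory for the nonlinear Schr\"odinger equation in the plane (2d NLS) is extended from traveling waves to all smooth periodic solutions of the one-dimensional defocusing equation, and is justified rigorously. A wave of genus $g$ has exactly $g$ unstable long-wave modes in the elliptic case and exactly one in the hyperbolic case. Infinite genus is included. In particular, in the elliptic case every nonzero periodic solution except the plane waves is exponentially unstable. The dispersion relation is given explicitly in Riemann-type variables in every finite genus. For traveling waves, the hyperbolic growth rate is at least $\sqrt3$ times the elliptic one, and this constant is sharp. Nonlinear instability is also proved.
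\end{abstract}

\section{Introduction}

We consider the nonlinear Schr\"odinger equation in two space dimensions (2d NLS) in the form
\be
i\prt_t\Psi+(\prt_{xx}+s\prt_{yy})\Psi-2|\Psi|^2\Psi=0,\qquad s=\pm1. \label{nls}
\ee
It is elliptic and defocusing for $s=1$, and hyperbolic for $s=-1$. Both versions arise as envelope equations, e.g.~in optics and water waves~\cite{SS}. The function $\sqrt2A\,\Psi(Ax/\epsilon,Ay/\epsilon,A^2t/\epsilon)$ solves the small dispersion equation studied in~\cite{ACR}. The free constant $A$ allows us to normalize the period in $x$ to one.

Whitham theory~\cite{Wh} describes slow modulations of periodic and multiphase waves. In one dimension it is available in every genus~\cite{FFM,FL}. For eq.~(\ref{nls}), the modulation system of traveling waves was derived in Riemann-type variables by Ablowitz, Cole and Rumanov~\cite{ACR}. Linearizing it, they found two transverse modes, one unstable for each sign of $s$. These signs were obtained by evaluating the dispersion relation numerically, and the hyperbolic instability was observed to be the stronger one. The theory has since been put in vector form in two and three dimensions~\cite{ABH} and developed for the Davey--Stewartson system~\cite{BCLR}.

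Transverse instability has a long history for solitons~\cite{ZR,KT,RT} and for periodic traveling waves, see e.g.~\cite{CS,TCD,HSS}. The closest rigorous work is that of Audiard and Rodrigues~\cite{AR}. They validated a multidimensional modulation system at the spectral level for general NLS equations, and proved that traveling waves are unstable in the small amplitude and large period regimes. In all of this work the wave is stationary in a suitable frame, so that stability is an eigenvalue problem.

A typical periodic solution of the 1d equation is not stationary in any frame. It is quasi-periodic or almost periodic in time. Waves with several phases also appear whenever dispersive shocks overlap. For such solutions, the results known to us concern small finite-gap waves on the square torus. Most of those are stable for long times~\cite{MP}, although a slow transfer of energy can occur near them~\cite{GHHMP}. Here we determine the long-wave transverse growth rates of every smooth periodic solution, with no restriction on its size or number of phases.

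Several known ideas are used. Action-angle variables are taken from~\cite{GK}. The L\"owner-type variation of the quasimomentum was applied to the NLS Hamiltonian by Korotyaev~\cite{Ko}, and the counting of zeros in gaps follows Levermore~\cite{Le}. The signature of the Hessian in the actions is needed here as a tool. For related nondegeneracy and concavity results for KdV see~\cite{BK,KMMT,Hu}. The averages are computed with Tartar's commutation relation~\cite{Ta} and the fundamental bidifferential of the spectral curve~\cite{Fay}. The nonlinear argument adapts the scheme of Grenier~\cite{Gr} and Rousset and Tzvetkov~\cite{RT} to a time-dependent background.

The paper is organized as follows. Section 2 states the results. Section 3 describes the 1d solutions and their transverse modulation equations. In section 4 the coefficients of these equations are computed in Riemann-type variables. Section 5 justifies the resulting dispersion relation, and section 6 treats the nonlinear problem. Section 7 concludes. Appendix A deals with infinitely many gaps and Appendix B with traveling waves.

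\section{Main results}

Let $u(x,t)\not\equiv0$ be a smooth $y$-independent solution of eq.~(\ref{nls}) with period one in $x$. Put
$$
(f,h)=\re\int_0^1\bar fh\,dx,\qquad N=(u,u),\qquad H=\int_0^1(|\prt_xu|^2+|u|^4)\,dx .
$$
The solution has actions $I_n$, angles $\theta_n$ and frequencies $\omega_n=\prt H/\prt I_n$, $n\in\mathbb Z$; these are recalled in section 3. Let $S=\{n:I_n>0\}$. If $S$ has $g+1$ elements, $u$ is a finite-gap wave of genus $g$. Genus zero gives the plane waves and genus one the cnoidal traveling waves. For $n,m\in S$ define
\be
H_{nm}=\frac{\prt^2H}{\prt I_n\prt I_m},\qquad
M_{nm}=\lim_{T\to\infty}\frac1T\int_0^T(\prt_{\theta_n}u,\prt_{\theta_m}u)\,dt,\qquad
D=2\,(H_{nm})(M_{nm}). \label{D}
\ee
For infinite $S$, we conjugate $D$ by $\operatorname{diag}\sqrt{I_n}$ and regard it as an operator on $\ell^2(S)$; it is then compact. The transverse Whitham dispersion relation is
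\be
\omega^2=s\,l^2d,\qquad d\ \text{ an eigenvalue of } D. \label{disp}
\ee

The exact linearized equation for a perturbation $\phi(x,t)\cos ly$, with $\phi$ of period one in $x$, is
\be
i\prt_t\phi+\prt_{xx}\phi-sl^2\phi-4|u|^2\phi-2u^2\bar\phi=0. \label{lin}
\ee
Let $\Phi_l(t)$ be its real-linear solution operator on $L^2$. Its growth exponents are
$$
\Lambda_j^+(l)=\limsup_{t\to\infty}\frac1t\log\ \sup_{\dim_{\mathbb R}E=j}\ \inf_{\phi\in E,\ \|\phi\|=1}\|\Phi_l(t)\phi\|,\qquad j=1,2,\dots,
$$
and $\Lambda_j^-(l)$, defined in the same way with $\liminf$. Our principal result is the following.

\begin{theorem}\label{T1}
The spectrum of $D$ is real and contains exactly one positive eigenvalue, which is simple. Counted with multiplicity, there are exactly $g$ negative eigenvalues if $u$ has genus $g$, and infinitely many if $S$ is infinite. Let $\gamma_1\ge\gamma_2\ge\dots$ be the numbers $\sqrt{-sd}$ for the eigenvalues with $sd<0$, followed by zeros if there are finitely many. Then for every $j$
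\be
\Lambda_j^\pm(l)=\gamma_j|l|+o(|l|),\qquad l\to0. \label{rates}
\ee
\end{theorem}

Thus the growth rates of order $|l|$ are exactly those given by eq.~(\ref{disp}). For $s=1$ there are $g$ of them, and for $s=-1$ there is one.

In finite genus $D$ can be computed from the spectral gaps $G_n=(r_n^-,r_n^+)$, $n\in S$. Their edges are the Riemann-type variables; for $g=1$ the numbers $4r_n^\pm$ are the $r_j$ of~\cite{ACR} when $A=1$. Let
$$
R(\lambda)=\prod_{n\in S}\sqrt{(\lambda-r_n^-)(\lambda-r_n^+)}\sim\lambda^{g+1}\qquad(\lambda\to\infty)
$$
be cut along the gaps. Values on a gap are always taken from above. Set
\be
p'(\lambda)=\frac{\prod_n(\lambda-\mu_n)}{R(\lambda)},\qquad V(\lambda)=\lambda-\sum_n\frac{c_n}{\lambda-\mu_n},\qquad
\sigma_n=|p''(\mu_n)|,\qquad \kappa_n=c_n\sigma_n^2, \label{pV}
\ee
where the constants $\mu_n\in G_n$ and $c_n$ are fixed by
\be
\int_{G_n}p'\,d\lambda=\int_{G_n}Vp'\,d\lambda=0,\qquad n\in S. \label{per}
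\ee
For each $m\in S$ there is a unique function $f_m$ such that $Rf_m$ is a polynomial of degree at most $g+1$ and
\be
f_m(\mu_m)=1,\qquad f_m'(\mu_m)=0,\qquad \int_{G_n}\frac{f_m\,d\lambda}{(\lambda-\mu_m)^2}=0\quad(n\ne m). \label{fm}
\ee
We call $u$ nonresonant if $\sum j_n=\sum nj_n=\sum j_n\omega_n=0$ has no nonzero solution $j\in\mathbb Z^S$. This always holds for $g\le1$. For every finite $S$ it holds for almost all actions.

\begin{theorem}\label{T2}
For a nonresonant finite-gap wave, $D$ is similar to the matrix
\be
\hat D_{nm}=16c_m-\frac{16}3\kappa_n\left(c_n\delta_{nm}+\frac{f_m(\mu_n)}{\sigma_n\sigma_m}\right),\qquad n,m\in S. \label{Dhat}
\ee
For $g=1$ its eigenvalues $d_-<0<d_+$ satisfy
\be
d_+\ge3|d_-|. \label{three}
\ee
Equality holds if and only if the two numbers $c_n$ coincide. This is the case for the waves with linear phase (sn waves), whose two gaps have equal length.
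\end{theorem}

For the nonlinear statement, let $\mathcal H$ be the closure in $C^\infty$ of the orbit of $u$. We identify its points with the 1d solutions starting there. Let $y\in\mathbb Y$, where $\mathbb Y=\mathbb R$, or $\mathbb Y=\mathbb R/L\mathbb Z$ with $L$ large depending on $u$. Norms are taken over $(\mathbb R/\mathbb Z)\times\mathbb Y$.

\begin{theorem}\label{T3}
Let $k\ge2$ be an integer. If $s=1$, assume that $u$ is not a plane wave. There are $\alpha,\eta,l_0>0$ and a dense $G_\delta$ subset of $\mathcal H$ with the following property. For each $\tilde u$ in this subset there are times $T_j\to\infty$ and solutions $\Psi_j\in\tilde u+C([0,T_j];H^k)$ of eq.~(\ref{nls}) such that
$$
\|(\Psi_j-\tilde u)(0)\|_{H^k}\le Ce^{-\alpha T_j},\qquad \|Q\Psi_j(T_j)\|_{L^2}\ge\eta .
$$
Here $Q$ is the projection onto transverse wavenumbers $|l|>l_0$.
\end{theorem}

So the solution becomes two-dimensional in a time that is logarithmic in the size of the perturbation. For finite $L$ we may take $\tilde u(0)$ arbitrarily close to $u(0)$, and therefore $u$ itself is unstable in the sense of Lyapunov.

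{\it Remark 1.} A traveling wave with nontrivial phase becomes periodic after a Galilean boost, so all the cnoidal waves considered in~\cite{ACR} are covered. For them, Theorem~\ref{T1} proves the sign pattern found there numerically, and eq.~(\ref{three}) proves that the hyperbolic instability is the stronger one. As a check, for $r_1=-r_4$, $r_2=-r_3$ the two roots of the dispersion relation in section 6 of~\cite{ACR} are in the ratio $-3:1$. For $g=0$, eq.~(\ref{Dhat}) gives $\hat D=4N$, the squared sound speed.

{\it Remark 2.} Theorems~\ref{T1} and~\ref{T3} need no arithmetic condition on the frequencies. The range of $l$ in eq.~(\ref{rates}) depends on $u$. Hence there is no conflict with~\cite{MP}, where the transverse period is fixed and the wave is small. Further instabilities with growth rates $o(|l|)$ are not excluded.

\section{Whitham approach: setup, leading order solution}

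Gradients are defined by $\delta F=2(\nabla F,\delta u)$, so the Hamiltonian flow of $F$ is $\prt_\tau u=-i\nabla F$. We use the following facts from~\cite{GK}; see also~\cite[sections 1, 2]{Mo} and~\cite{Ko}. Our $\lambda$ and $n$ have the opposite sign to those of~\cite{GK}.

\medskip
(a) There is a real analytic diffeomorphism $\Omega:u\mapsto(\zeta_n)$ from $L^2$ onto $\ell^2(\mathbb Z)$ which preserves the symplectic form $(if,h)$. It maps each Sobolev space of positive integer order diffeomorphically onto the corresponding weighted $\ell^2$ space. We write $\zeta_n=\sqrt{I_n}e^{-i\theta_n}$, so that $\prt_{\theta_n}u=-i\nabla I_n$. The mass is $N=\sum I_n$ and the momentum is $P=(u,-i\prt_xu)=\sum2\pi nI_n$. The energy $H$ is a real analytic function of the actions in the norm $\sum(1+n^2)|I_n|$, and $\prt_t\theta_n=\omega_n$.

In particular, the actions of a smooth $u$ decay faster than any power of $n$. Also,
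\be
|H_{nm}(I')|\le C(1+n^2)(1+m^2) \label{Hbd}
\ee
on the compact set of all $I'$ with $0\le I'_n\le I_n$.

(b) Introduce the notation and the Zakharov--Shabat system
$$
\mathcal L(a,b,\tilde b)=\begin{pmatrix}a&-b\\ \tilde b&-a\end{pmatrix},\qquad \prt_x\psi=U\psi,\qquad U=i\mathcal L(\lambda,u,\bar u).
$$
Let $\mathcal M(x,\lambda)$ be the transfer matrix from $x$ to $x+1$. The quasimomentum is defined by $\tr\mathcal M=2\cos p$. The gaps $G_n$ depend only on the actions. The edges of an open gap are analytic functions of $u$, and $\mathcal M=\pm1$ at a closed gap. Locally uniformly in $u\in L^2$, the gap lengths are bounded in $\ell^2$ and $\operatorname{dist}(G_n,G_m)\ge|n-m|/C$. On $G_n$ we have $p=\pi n+iv$ with $v>0$, and
\be
I_n=\frac2\pi\int_{G_n}v\,d\lambda. \label{act}
\ee

(c) If $S$ is finite, $p$ is analytic off the open gaps and real on the rest of the real axis. Its derivative is given by eq.~(\ref{pV}), and
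\be
p=\lambda-\frac N{2\lambda}-\frac P{4\lambda^2}-\frac H{8\lambda^3}+\dots,\qquad\lambda\to\infty. \label{pexp}
\ee

\medskip
Let $S$ be finite. Write $\mathcal M=\cos p+i\sin p\,\mathcal N$ with $\mathcal N=\mathcal L(a,b,\tilde b)$; then $a^2-b\tilde b=1$. The matrix $R\mathcal N$ is entire in $\lambda$, and $\mathcal N\to\mathcal L(1,0,0)$ on the circles $|\lambda|=\pi(j+\frac12)$, $j\to\infty$. So $R\mathcal N$ is a polynomial, and
\be
\frac{\mathcal N}{p'}=\mathcal L(1,0,0)+\sum_{n\in S}\frac{\mathcal L(Z_n,Y_n,\bar Y_n)}{\lambda-\mu_n},\qquad Z_n\in\mathbb R,\qquad |Y_n|^2-Z_n^2=\sigma_n^{-2}. \label{lax}
\ee
The reality conditions hold because $a$ is real and $\tilde b=\bar b$ on the spectrum. The last relation follows from $p''(\mu_n)=-i\sigma_n$.

For any flow with $\dot{\mathcal N}=[i\mathcal L(a_0,b_0,\tilde b_0),\mathcal N]$ we have
\be
\dot a=i(\tilde b_0b-b_0\tilde b),\qquad \dot b=2i(a_0b-b_0a),\qquad \dot{\tilde b}=-2i(a_0\tilde b-\tilde b_0a). \label{flow}
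\ee
For $\prt_x$ the triple is $(\lambda,u,\bar u)$. Taking residues in eq.~(\ref{flow}), and letting $\lambda\to\infty$, gives
\be
\prt_xY_n=2i(\mu_nY_n-uZ_n),\qquad \prt_xZ_n=2\im(u\bar Y_n),\qquad \sum_nY_n=u. \label{xeq}
\ee

The identity $\delta\tr\mathcal M=\int\tr(\mathcal M\,\delta U)\,dx$ yields $\delta p=-\frac i2\int\tr(\mathcal N\delta U)\,dx$. Varying $\lambda$ gives $\int a\,dx=p'$. Hence $\int Z_n\,dx=0$, and then $\sum Z_n=0$ by eq.~(\ref{xeq}). Varying $u$ gives
\be
\delta p=-\frac{p'}2\sum_n\frac{\nu_n}{\lambda-\mu_n},\qquad \nu_n=2(Y_n,\delta u),\qquad \delta N=\sum_n\nu_n. \label{dp}
\ee
By eq.~(\ref{act}), therefore,
\be
\delta I_m=\sum_nB_{mn}\nu_n,\qquad \nabla I_m=\sum_nB_{mn}Y_n,\qquad B_{mn}=-\frac1\pi\int_{G_m}\frac{v'\,d\lambda}{\lambda-\mu_n}. \label{B}
\ee
The gradients $\nabla I_m$, $m\in S$, are independent, so $B$ is invertible. Its columns sum to one because $N=\sum I_m$. Integration by parts gives
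\be
B_{mn}=-\frac1\pi\int_{G_m}\frac{v\,d\lambda}{(\lambda-\mu_n)^2}<0,\qquad m\ne n. \label{Boff}
\ee

The origin of eq.~(\ref{disp}) is now easy to describe. Let the actions and angles vary slowly in $y$. Averaging the transverse energy $s\int|\prt_y\Psi|^2dx$ over the fast motion gives, to leading order, $s\sum M_{nm}\prt_y\theta_n\prt_y\theta_m$. The linearized Hamilton equations are then
$$
\prt_t\delta\theta_n=\sum_mH_{nm}\delta I_m,\qquad \prt_t\delta I_n=2s\sum_mM_{nm}\prt_{yy}\delta\theta_m,
$$
and modes $e^{i(ly-\omega t)}$ satisfy eq.~(\ref{disp}). This paragraph is formal and is not used in the proofs.

\section{Whitham coefficients in Riemann-type variables}

In this section $S$ is finite and all indices belong to $S$.

\subsection{The Hessian}

Since $\int_{G_m}\lambda v'\,d\lambda=-\pi I_m/2$, the second condition in eq.~(\ref{per}) reads
\be
Bc=I/2. \label{Bc}
\ee
This determines $c$ and shows that $\sum c_n=N/2$. Moreover, all $c_n$ are positive. Indeed, suppose that $F=\{n:c_n\le0\}$ is nonempty, and add the rows $m\in F$ of eq.~(\ref{Bc}). The sum $\sum_{m\in F}B_{mn}$ is positive for $n\in F$ and negative otherwise. So the left side is nonpositive, while the right side is positive. Thus $c_n>0$ and $\kappa_n>0$.

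By eq.~(\ref{pexp}), $Vp'=\lambda+O(\lambda^{-2})$. Define $q$ by $q'=8Vp'$ and $q=4\lambda^2+O(1/\lambda)$. By eq.~(\ref{per}) it is single valued off the gaps and real on the spectrum. Its real part is constant on each gap.

We use the following consequence of Cauchy's theorem. Let $f$ be analytic off the gaps and real on the spectrum, with boundary values that have at most inverse square root singularities at the edges. If $f_{-1}$ is the coefficient of $1/\lambda$ at infinity, then
\be
\frac1\pi\sum_n\int_{G_n}\im f\,d\lambda=-f_{-1}. \label{cauchy}
\ee
Let $\delta$ be a variation of the actions in $S$, at fixed $\lambda$. For $f=q\,\delta p$, eq.~(\ref{cauchy}) gives $\sum(\re q|_{G_n})\,\delta I_n=\delta H$. Hence $\re q=\omega_n$ on $G_n$.

Next take
$$
f=(\delta q-8V\delta p)\,\delta p+\sum_n\frac{2\kappa_n\nu_n^2}{\lambda-\mu_n}.
$$
Near an edge $r$, the functions $\delta q+q'\delta r$ and $\delta p+p'\delta r$ are bounded. So $\delta q-8V\delta p$ is bounded there. By eq.~(\ref{dp}), the residue of $-8V(\delta p)^2$ at $\mu_n$ is $-2\kappa_n\nu_n^2$, so $f$ has no pole at $\mu_n$. On $G_n$ we have $\im f=\delta\omega_n\,\delta v$, and at infinity $f_{-1}=-2(\delta N)^2+2\sum\kappa_n\nu_n^2$. Equation~(\ref{cauchy}) now yields
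\be
\sum_{n,m}H_{nm}\delta I_n\delta I_m=4\Big(\sum_n\nu_n\Big)^2-4\sum_n\kappa_n\nu_n^2,\qquad \delta I=B\nu. \label{hess}
\ee

This form is negative definite on the hyperplane $\sum\nu_n=0$. To find a positive direction, fix an edge $r$. The function $V$ has positive derivative between its poles, so $V-V(r)$ has exactly $g+2$ zeros, all real and simple. By eq.~(\ref{per}), the polynomial $(V-V(r))\prod(\lambda-\mu_n)$ changes sign in every gap. It does not vanish at any $\mu_n$. So the zeros are $r$ and one point $\lambda_n$ in each $G_n$.

Consider the rational function
$$
\frac1{p'(\lambda)^2\,(V(\lambda)-V(r))}.
$$
It behaves like $1/\lambda$ at infinity and is regular at $r$. Its residue at $\mu_n$ is $1/\kappa_n$. Its residue at $\lambda_n$ is negative, because $p'^2<0$ there. Hence $\sum1/\kappa_n>1$, and the form (\ref{hess}) is positive at $\nu_n=1/\kappa_n$. We conclude that
\be
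(H_{nm})\ \text{ has one positive and } g \text{ negative eigenvalues.} \label{sign}
\ee
In particular each function $\sum j_n\omega_n$, $j\ne0$, has nonzero gradient in the actions. Almost all actions are therefore nonresonant.

\subsection{The transverse averages}

Let $\av{\cdot}$ denote the mean over $x$ and all the angles $\theta_n$, and put $\Gamma_{nm}=\av{\re Y_n\bar Y_m}$. The integrand in eq.~(\ref{D}) is invariant under phase rotations and translations. These shift the angles in the directions $(1)_{n\in S}$ and $(n)_{n\in S}$. So for a nonresonant wave its time mean equals its mean over all the angles, and eq.~(\ref{B}) gives $M=B\Gamma B^T$. We determine $\Gamma$ from three identities.

First, $(u,\nabla I_n)=(-iu,\prt_{\theta_n}u)$. Since $\Omega$ is symplectic, the one-forms $(-iu,du)$ and $(-i\zeta,d\zeta)$ have equal integrals over corresponding closed curves. Thus $\av{\re\bar u\nabla I_n}=I_n$. By eqs.~(\ref{xeq}), (\ref{B}) and (\ref{Bc}),
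\be
\sum_m\Gamma_{nm}=\av{\re\bar uY_n}=2c_n. \label{id1}
\ee

Second, the NLS flow is given by eq.~(\ref{flow}) with the triple
$$
(-2\lambda^2-|u|^2,\ -2\lambda u+i\prt_xu,\ -2\lambda\bar u-i\prt_x\bar u).
$$
This implies $\prt_ta+\prt_x(4\lambda a-\bar ub-u\tilde b)=0$, and so
$$
\prt_tZ_n+\prt_xF_n=0,\qquad F_n=4\mu_nZ_n-2\re\bar uY_n .
$$
Let $h_n$ be the periodic primitive of $Z_n$ with zero mean. Then
$$
\int(Z_nF_m-Z_mF_n)\,dx=\frac d{dt}\int h_n\prt_xh_m\,dx,
$$
so $\av{Z_nF_m-Z_mF_n}=0$. On the other hand, eq.~(\ref{xeq}) gives
$$
\tfrac12\prt_x\im Y_n\bar Y_m=(\mu_n-\mu_m)\re Y_n\bar Y_m-Z_n\re\bar uY_m+Z_m\re\bar uY_n .
$$
Combining the two relations, we get $(\mu_m-\mu_n)(2\av{Z_nZ_m}+\Gamma_{nm})=0$. The diagonal terms follow from eq.~(\ref{id1}) and $\sum Z_m=0$. Thus
\be
2\av{Z_nZ_m}+\Gamma_{nm}=2c_n\delta_{nm}. \label{id2}
\ee

Third, we claim that the function in eq.~(\ref{fm}) is
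\be
f_m(\lambda)=p''(\mu_m)\,\av{E_m},\qquad E_m=Z_ma-\tfrac12(\bar Y_mb+Y_m\tilde b). \label{fE}
\ee
By eq.~(\ref{lax}), $R$ times this function is a polynomial of degree at most $g+1$. The first two conditions in eq.~(\ref{fm}) are the identity $a^2-b\tilde b=1$ and its $\lambda$-derivative at $\mu_m$.

For the last condition we use the flow $\prt_\tau u=-iY_m$. By eq.~(\ref{B}) it is a linear flow of the angles, so $\av{\prt_\tau(\cdot)}=0$. Put $\mathcal V=i\mathcal L(Z_m,Y_m,\bar Y_m)/(2(\lambda-\mu_m))$. Equation~(\ref{xeq}) gives $\prt_\tau U-\prt_x\mathcal V+[U,\mathcal V]=0$, hence $\prt_\tau\mathcal N=[\mathcal V,\mathcal N]$.

We also need $\re a>0$ off the gaps. For $\im\lambda>0$ we have $\prt_x(|\psi_1|^2-|\psi_2|^2)=-2\im\lambda\,|\psi|^2$. So the Floquet solutions decaying at $+\infty$ and $-\infty$ have the directions $(1,\tilde z)$ and $(z,1)$ with $|z|,|\tilde z|<1$. Then $a=(1+z\tilde z)/(1-z\tilde z)$ has positive real part. Reflection and the minimum principle extend this to the cut plane.

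Using $a^2-b\tilde b=1$ and then eq.~(\ref{flow}), we find
$$
\prt_\lambda\frac{b\,\prt_\tau\tilde b-\tilde b\,\prt_\tau b}{1+a}-\prt_\tau\frac{b\,\prt_\lambda\tilde b-\tilde b\,\prt_\lambda b}{1+a}
=\frac{\prt_\lambda b\,\prt_\tau\tilde b-\prt_\tau b\,\prt_\lambda\tilde b}{a}=-\frac{2i\,\prt_\lambda E_m}{\lambda-\mu_m}.
$$
Average this and integrate it over a small closed contour around $G_n$, $n\ne m$. The left side gives zero. Integrating the right side by parts and collapsing the contour gives the last condition in eq.~(\ref{fm}).

These conditions determine $f_m$. The difference of two solutions is $(\lambda-\mu_m)^2/R$ times a polynomial of degree less than $g$. The real and imaginary parts of this polynomial vanish somewhere in each of $g$ gaps, so it is zero.

Evaluating eq.~(\ref{fE}) at $\mu_n$ gives $f_m(\mu_n)=\sigma_n\sigma_m(\Gamma_{nm}-\av{Z_nZ_m})$. Together with eq.~(\ref{id2}), this yields
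\be
\Gamma_{nm}=\frac23\left(c_n\delta_{nm}+\frac{f_m(\mu_n)}{\sigma_n\sigma_m}\right). \label{Gam}
\ee
Finally, let $\mathbf1=(1,\dots,1)^T$. By eq.~(\ref{hess}),
\be
B^TD(B^T)^{-1}=8\,(\mathbf1\mathbf1^T-\operatorname{diag}\kappa_n)\,\Gamma. \label{DG}
\ee
By eqs.~(\ref{id1}) and (\ref{Gam}) this is the matrix (\ref{Dhat}). The rest of Theorem~\ref{T2} is proved in Appendix B.

\section{Linear stability analysis}

We now prove Theorem~\ref{T1}; the set $S$ may be infinite. On real $\ell^2(\mathbb Z)$ define the symmetric operator
$$
K_{nm}=2\sqrt{I_n}\,H_{nm}\sqrt{I_m}.
$$
By eq.~(\ref{Hbd}) it is Hilbert--Schmidt. By eq.~(\ref{sign}) and Appendix A it has exactly one positive eigenvalue. It has $g$ negative ones in genus $g$, and infinitely many if $S$ is infinite.

\subsection{Reduction to bounded coefficients}

Put $\theta_n(t)=\theta_n(0)+\omega_nt$ for all $n\in\mathbb Z$, with $\theta_n(0)=0$ for $n\notin S$. Introduce
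$$
\xi=\xi_1+i\xi_2=\mathcal C(\theta(t))\phi,\qquad \mathcal C(\theta)=\operatorname{diag}(e^{i\theta_n})\,d\Omega(u(\theta)),
$$
where $\xi_1,\xi_2$ are real. The angles range over a compact infinite-dimensional torus. Hence $\mathcal C$, $\mathcal C^{-1}$ and their transposes are uniformly bounded and strongly continuous in $\theta$.

For $l=0$, linearizing $\zeta_n(t)=e^{-i\omega_nt}\zeta_n(0)$ gives $\prt_t\xi=-iK\xi_1$. This holds for smooth data, and by density for all data in $L^2$. Since $\mathcal C$ is symplectic, $\mathcal Ci\mathcal C^{-1}=i\mathcal A$ with $\mathcal A=(\mathcal C\mathcal C^T)^{-1}$. By Duhamel's formula, eq.~(\ref{lin}) is therefore equivalent to
\be
\prt_t\xi_1=sl^2(\mathcal A_{21}\xi_1+\mathcal A_{22}\xi_2),\qquad
\prt_t\xi_2=-K\xi_1-sl^2(\mathcal A_{11}\xi_1+\mathcal A_{12}\xi_2), \label{xi}
\ee
where $\mathcal A_{jk}$ are the blocks of $\mathcal A(\theta(t))$.

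The operator $\mathcal A$ is uniformly positive definite. The time mean $\bar{\mathcal A}$ of $\mathcal A_{22}$ exists in the strong sense and is positive definite too. For $n\in S$ we have $\prt_{\theta_n}u=-\sqrt{I_n}\,\mathcal C^{-1}(ie_n)$, so
$$
\bar{\mathcal A}_{nm}=M_{nm}/\sqrt{I_nI_m},\qquad n,m\in S.
$$
As $K$ vanishes outside $S\times S$, the operators $K\bar{\mathcal A}$ and $D$ have the same nonzero eigenvalues. Also, $K\bar{\mathcal A}$ is similar to the compact symmetric operator $\bar{\mathcal A}^{1/2}K\bar{\mathcal A}^{1/2}$. This has as many positive and negative eigenvalues as $K$, which proves the first part of Theorem~\ref{T1}.

\subsection{Averaging}

The block $\mathcal A_{22}$ is only known to be strongly continuous in $\theta$. We obtain norm continuity by a weight adapted to $K$. Write $K=JW^2$, with $W=|K|^{1/2}$ and $J=\operatorname{sgn}K$. Set
$$
\varepsilon=|l|,\qquad T=\varepsilon t,\qquad \Xi=\big(\varepsilon^{-1}(W+\varepsilon^{1/2})\xi_1,\ \xi_2\big).
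$$
For fixed $l\ne0$ this is a bounded invertible change of variables. We have
$$
\|(W+\varepsilon^{1/2})^{-1}\|\le\varepsilon^{-1/2},\qquad \|K(W+\varepsilon^{1/2})^{-1}-JW\|\le\varepsilon^{1/2}.
$$
So eq.~(\ref{xi}) becomes
\be
\prt_T\Xi=\big[\mathcal B(T/\varepsilon)+O(\varepsilon^{1/2})\big]\Xi,\qquad
\mathcal B(t)=\begin{pmatrix}0&sW\mathcal A_{22}(\theta(t))\\-JW&0\end{pmatrix}, \label{Xi}
\ee
with the error bounded in operator norm uniformly in $T$.

Because $W$ is compact, $\mathcal A_{22}W$ is norm continuous in $\theta$, and so is its transpose $W\mathcal A_{22}$. Thus $\mathcal B$ is almost periodic in norm. Its mean $\bar{\mathcal B}$, obtained by replacing $\mathcal A_{22}$ with $\bar{\mathcal A}$, is approached uniformly in the starting time. Therefore
$$
\mathcal E(T)=\int_{T_0}^T\big(\mathcal B(T'/\varepsilon)-\bar{\mathcal B}\big)\,dT'
$$
tends to zero in norm as $\varepsilon\to0$, uniformly in $T_0$ and $0\le T-T_0\le1$. Substitute $\Xi=(1+\mathcal E)\tilde\Xi$ in eq.~(\ref{Xi}) and apply Gronwall's inequality. The propagator from $T_0$ to $T_0+1$ is then
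\be
e^{\bar{\mathcal B}}+o(1),\qquad\text{uniformly in }T_0. \label{step}
\ee

The operator $\bar{\mathcal B}$ is compact. Its square is block diagonal, with blocks $-sW\bar{\mathcal A}JW$ and $-sK\bar{\mathcal A}$. These are products of the same two factors in opposite order, so they have the same nonzero eigenvalues and Jordan structure. It follows that the nonzero eigenvalues of $\bar{\mathcal B}$ are $\pm\sqrt{-sd}$. They are semisimple, and each has the multiplicity of the eigenvalue $d$ of $D$.

\subsection{Growth rates}

Let $\gamma\ne0$ be a real number which is not the real part of an eigenvalue of $\bar{\mathcal B}$. Split the space as $E^+\oplus E^-$, according to the spectrum to the right and left of $\gamma$. Choose norms on $E^\pm$ in which $e^{\bar{\mathcal B}}$ expands by a fixed factor greater than $e^\gamma$ on $E^+$ and has norm less than $e^\gamma$ on $E^-$. Put $\|\Xi\|=\max\|\Xi^\pm\|$.

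For small $\varepsilon$, each map (\ref{step}) has two properties:
\begin{itemize}
\item It preserves the cone $\|\Xi^-\|\le\|\Xi^+\|$ and expands its vectors by at least $e^\gamma$.
\item It sends every $\Xi$ to a vector whose $E^-$ component has norm at most $e^\gamma\|\Xi\|$.
\end{itemize}
The first property gives $\Lambda_j^-(l)\ge\gamma\varepsilon$ whenever $j\le\dim E^+$.

If $j>\dim E^+$, every $j$-dimensional subspace contains a nonzero vector whose image after $n$ steps lies in $E^-$. All its earlier images lie outside the cone. By the second property it has grown by at most $e^{\gamma n}$. Hence $\Lambda_j^+(l)\le\gamma\varepsilon$.

Now $\dim E^+\ge j$ for $\gamma<\gamma_j$, and $\dim E^+<j$ for $\gamma>\gamma_j$. Letting $\gamma\to\gamma_j$ from both sides proves eq.~(\ref{rates}) and completes the proof of Theorem~\ref{T1}.

We record one more consequence of eq.~(\ref{xi}). For $|l|\le l_0\le1$, the generator has norm $O(l_0)$ in the variables $(\xi_1/l_0,\xi_2)$. So
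\be
\|\Phi_l(t)\|\le Cl_0^{-1}e^{Cl_0t},\qquad |l|\le l_0, \label{low}
\ee
with the same constant $C$ for all solutions in $\mathcal H$.

\section{Instability evolution}

Here we prove Theorem~\ref{T3}. By Theorem~\ref{T1}, $\gamma_1>0$. There is no unstable eigenfunction to start from, so we first construct a substitute for it.

\subsection{A growing linear solution}

Let $X(l_1)\subset H^k$ consist of the functions with transverse wavenumbers $|l|\le l_1$. The 2d equation linearized about $\tilde u\in\mathcal H$ preserves this space. Let $\mathfrak n(t,\tilde u)$ be the norm of its solution operator there. Let $\Lambda(l_1)$ be the infimum of the $\gamma$ for which $\sup_{\tilde u}\mathfrak n(t,\tilde u)\le C_\gamma e^{\gamma t}$ for all $t\ge0$.

Gronwall's inequality bounds $\Lambda(l_1)$ independently of $l_1$. For $\gamma_1>\gamma>0$, the cone of section 5.3 has nonempty interior and so contains smooth data. Hence $\Lambda(l_1)>0$ as soon as $[0,l_1]$ contains a small enough nonzero wavenumber. This is where $L$ has to be large. For $\mathbb Y=\mathbb R$ we use wave packets and the continuity of $\Phi_l(t)$ in $l$. Put $\Lambda_*=\sup_{l_1}\Lambda(l_1)\in(0,\infty)$, and fix $l_1$ and $\alpha$ with
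$$
\Lambda_*/2<\alpha<\Lambda(l_1).
$$

The sets $\{\tilde u:\mathfrak n(t,\tilde u)\le je^{\alpha t}\text{ for all }t\ge0\}$, $j=1,2,\dots$, are closed in $\mathcal H$. None of them has an interior point. Indeed, the flow on $\mathcal H$ is a minimal linear flow on a compact group, so every orbit enters a given open set within a bounded time. An interior point would then give $\Lambda(l_1)\le\alpha$. By Baire's theorem, $e^{-\alpha t}\mathfrak n(t,\tilde u)$ is unbounded for $\tilde u$ in a dense $G_\delta$ set.

Fix such a $\tilde u$. There are arbitrarily large $T$ at which $e^{-\alpha t}\mathfrak n(t,\tilde u)$ is at least half of its supremum over $[0,T]$. For each such $T$, choose data that realize at least half of $\mathfrak n(T,\tilde u)$, and normalize. We obtain a linear solution $\phi_1\in X(l_1)$ with
\be
\|\phi_1(T)\|_{H^k}=1,\qquad \|\phi_1(t)\|_{H^k}\le4e^{-\alpha(T-t)},\quad 0\le t\le T. \label{phi1}
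\ee

Next we show that $\phi_1(T)$ is not small in $L^2$. For a linear solution $\phi\in X(l_1)$ consider
$$
\mathcal F=\tfrac12\|\prt_x^k\phi\|_{L^2}^2+\re\iint\tilde u^2(\prt_x^{k-1}\bar\phi)^2\,dx\,dy+C_1\|\phi\|_{L^2}^2 .
$$
For large $C_1$ this is comparable to $\|\phi\|_{H^k}^2$. The time derivatives of the first two terms are $\pm2\im\iint\tilde u^2(\prt_x^k\bar\phi)^2$, up to $O(\|\phi\|_{H^k}\|\phi\|_{H^{k-1}})$. The leading parts cancel, and interpolation gives $d\mathcal F/dt\le\alpha\mathcal F+C\|\phi\|_{L^2}^2$.

Integrate this inequality for $\phi=\phi_1$. On $[0,T-T_1]$ use eq.~(\ref{phi1}). On $[T-T_1,T]$ use the backward estimate $\|\phi_1(t)\|_{L^2}\le e^{C(T-t)}\|\phi_1(T)\|_{L^2}$. The result is
$$
1\le Ce^{-\alpha T}+Ce^{-\alpha T_1}+C(T_1)\|\phi_1(T)\|_{L^2}^2 .
$$
Fixing $T_1$ large gives $\|\phi_1(T)\|_{L^2}\ge2c_*$ for large $T$, with $c_*>0$ independent of $T$. Choose $l_0$ so that $Cl_0<\alpha$ in eq.~(\ref{low}). Then $(1-Q)\phi_1(T)\to0$ in $L^2$ as $T\to\infty$. So for large $T$
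\be
\|Q\phi_1(T)\|_{L^2}\ge c_*. \label{Qphi}
\ee

\subsection{The nonlinear solution}

Insert $\Psi^a=\tilde u+\sum_{j=1}^n\delta^j\phi_j$ in eq.~(\ref{nls}) and equate powers of $\delta$. For $j\ge2$, let $\phi_j$ solve the linearized equation with zero data. Its forcing consists of products of two or three of the $\phi_i$ or their conjugates, with indices adding up to $j$. Thus $\phi_j\in X(jl_1)$. Since $H^k$ is an algebra and $j\alpha>\Lambda_*$, Duhamel's formula gives inductively
$$
\|\phi_j(t)\|_{H^k}\le C_je^{-j\alpha(T-t)},\qquad 0\le t\le T .
$$
For $\delta\le1$, the residual of $\Psi^a$ in $H^k$ is at most $C_n\delta^{n+1}e^{-(n+1)\alpha(T-t)}$.

Let $\Psi$ be the exact solution with $\Psi(0)=\Psi^a(0)$. On the unit ball of $H^k$ around $\tilde u$, the cubic term has a Lipschitz constant $C_0$ independent of $n$. Choose $n$ with $(n+1)\alpha>C_0$. As long as $\Psi$ and $\Psi^a$ stay in this ball, Gronwall's inequality gives $\|\Psi-\Psi^a\|_{H^k}\le C\delta^{n+1}$, with $C$ independent of $T$. For small $\delta$, continuation then shows that $\Psi$ exists and obeys this bound on all of $[0,T]$.

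By eqs.~(\ref{phi1}) and (\ref{Qphi}),
$$
\|(\Psi-\tilde u)(0)\|_{H^k}\le4\delta e^{-\alpha T},\qquad \|Q\Psi(T)\|_{L^2}\ge c_*\delta-C\delta^2 .
$$
Fixing $\delta$ small proves Theorem~\ref{T3} with $\eta=c_*\delta/2$.

\section{Conclusion}

The long-wave transverse behavior of a periodic 1d solution of the 2d NLS equation is governed by the operator $D$ of eq.~(\ref{D}). Its single positive eigenvalue gives the sound mode of the elliptic equation and the unstable mode of the hyperbolic one. Each further open gap adds one unstable mode in the elliptic case. The instability of traveling waves found in~\cite{ACR} is thus the genus one case of a general law, and no multiphase wave escapes it.

Several questions are left open. We have treated waves that are periodic in $x$ up to a constant phase, and perturbations of the same period. The matrix (\ref{Dhat}) also makes sense for waves that are quasi-periodic in $x$, but the proof in section 5 does not apply to them. We have not determined the full range of unstable wavenumbers. We also do not know whether the inequality (\ref{three}) holds for the extreme eigenvalues in higher genus.

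\appendix

\section{Infinitely many gaps}

Let $S$ be infinite. Truncate $u$ by setting $\zeta_n=0$ for $|n|>n_0$. The truncations are finite-gap and converge to $u$ as $n_0\to\infty$. By eq.~(\ref{Hbd}) and dominated convergence, their operators $K$ converge in norm to that of $u$. So by eq.~(\ref{sign}) the limit has at most one positive eigenvalue.

We need bounds on $\kappa_n$ for the truncations. Below, $\asymp$ denotes two-sided bounds uniform in $n$ and in large $n_0$. On $G_n$,
$$
v'=-\frac{\chi_n(\lambda)(\lambda-\mu_n)}{\sqrt{(\lambda-r_n^-)(r_n^+-\lambda)}},\qquad
\chi_n=\prod_{m\ne n}\frac{|\lambda-\mu_m|}{\sqrt{(\lambda-r_m^-)(\lambda-r_m^+)}} .
$$
By fact (b), the logarithm of the $m$th factor is $O(|G_m|/|n-m|)$. The Cauchy--Schwarz inequality then gives $\chi_n\asymp1$.

The condition $\int_{G_n}v'\,d\lambda=0$ now implies $|\mu_n-r_n^\pm|\asymp|G_n|$. Consequently
$$
\sigma_n\asymp|G_n|^{-1},\qquad I_n=-\frac2\pi\int_{G_n}(\lambda-\mu_n)v'\,d\lambda\asymp|G_n|^2,\qquad B_{nn}\asymp1 .
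$$
By eq.~(\ref{Boff}), $|B_{nm}|\le CI_n$ for $m\ne n$. Row $n$ of eq.~(\ref{Bc}) reads
$$
B_{nn}c_n=I_n/2+\sum_{m\ne n}|B_{nm}|c_m ,
$$
and $\sum c_m=N/2$ is bounded. So $c_n\asymp I_n$, and $C^{-1}\le\kappa_n\le C$.

Fix a finite set $F\subset S$. For $n\in F$, the vectors $w^{(n)}=(B_{mn}/\sqrt{I_m})_m$ have entries bounded by $C_F\sqrt{I_m}$. Along a subsequence of $n_0$ they therefore converge in $\ell^2$, and the numbers $\kappa_n$ converge in $[C^{-1},C]$. Passing to the limit in eq.~(\ref{hess}) gives
$$
(Kw,w)=8\Big(\sum_{n\in F}\nu_n\Big)^2-8\sum_{n\in F}\kappa_n\nu_n^2,\qquad w=\sum_{n\in F}\nu_nw^{(n)} .
$$
This form is negative definite on $\sum\nu_n=0$. If $|F|>C$, it is positive at $\nu_n=1$. Since $F$ is arbitrary, $K$ has infinitely many negative eigenvalues and exactly one positive eigenvalue.

\section{Traveling waves}

Let $g=1$ and label the two gaps by $1,2$. Put
$$
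z=\frac{c_1c_2}{(c_1+c_2)^2}\in(0,\tfrac14],\qquad X=4-\frac1{\kappa_1}-\frac1{\kappa_2},\qquad \Pi=\frac1{\kappa_1\kappa_2}.
$$
Equation~(\ref{Gam}) gives $\Gamma_{nn}=\frac23c_n(1+1/\kappa_n)$. By eq.~(\ref{id1}), $\Gamma_{12}=\frac23c_n(2-1/\kappa_n)$ for both $n=1$ and $n=2$. With $c_1+c_2=N/2$, it follows that
$$
2-\frac1{\kappa_1}=\frac{2c_2X}N,\qquad 2-\frac1{\kappa_2}=\frac{2c_1X}N,
$$
$$
\Pi=4-2X+zX^2,\qquad \Gamma_{12}=\frac{NzX}3,\qquad \det\Gamma=\frac{N^2z(3-X)}3 .
$$
Substitution in eq.~(\ref{DG}) gives
\be
\tr D=\frac{8N}\Pi\Big(2-X+\frac23zX(X-1)\Big),\qquad \det D=-\frac{64N^2z(3-X)^2}{3\Pi}. \label{trdet}
\ee
Expanding both sides, one checks the factorization
\be
(3d_++d_-)(d_++3d_-)=3(\tr D)^2+4\det D=\frac{192N^2}{\Pi^2}(1-4z)(2-X)\Big(2-X+\frac49zX^2\Big). \label{fac}
\ee

We claim that $0\le X<2$. Since $Z_2=-Z_1$, eq.~(\ref{id2}) gives $\Gamma_{12}=2\av{Z_1^2}$, so $X\ge0$. For the upper bound let $\rho=|u|^2$ and $\Delta=\mu_1-\mu_2$. By eq.~(\ref{xeq}),
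$$
u=Y_1+Y_2,\qquad -i\prt_xu=2\mu_1Y_1+2\mu_2Y_2,\qquad \rho-N=2\Delta Z_1 .
$$
Therefore $N\av{|\prt_xu|^2}-P^2=4\Delta^2\det\Gamma$ and $\av{\rho^2}-N^2=2\Delta^2\Gamma_{12}$. These combine to
\be
N\av{|\prt_xu|^2}-P^2-N(\av{\rho^2}-N^2)=2\Delta^2N^2z(2-X). \label{X2}
\ee

The two angles of $u$ correspond to phase rotation and translation, so $u$ is a traveling wave. The left side of eq.~(\ref{X2}) is invariant under Galilean boosts. We may thus evaluate it on a stationary profile, which satisfies $\prt_{xx}u=(2\rho-\omega_0)u$ with a real constant $\omega_0$. For such a profile $\im\bar u\prt_xu=P$ is constant, and $|\prt_xu|^2=\rho^2-\omega_0\rho+e_0$ with a constant $e_0$. Hence
$$
(\prt_x\rho)^2=4\mathcal P(\rho),\qquad \mathcal P(\rho)=\rho^3-\omega_0\rho^2+e_0\rho-P^2 .
$$
The left side of eq.~(\ref{X2}) equals $\mathcal P(N)$. Since $u$ is not a plane wave, $N$ lies strictly between the minimum and maximum of $\rho$, where $\mathcal P>0$. This proves $X<2$.

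For $0\le X<2$ and $z\le1/4$, eq.~(\ref{trdet}) gives $\tr D>0$. So $3d_++d_->0$, and eq.~(\ref{fac}) yields $d_++3d_-\ge0$. Equality holds exactly when $z=1/4$, i.e.~when $c_1=c_2$. If the two gaps have equal length, reflection about their center of symmetry in eq.~(\ref{per}) gives $c_1=c_2$. This completes the proof of Theorem~\ref{T2}.

\begin{thebibliography}{99}\small

\bibitem{ABH} A.~Abeya, G.~Biondini, M.~A.~Hoefer, Whitham modulation theory for the defocusing nonlinear Schr\"odinger equation in two and three spatial dimensions, arXiv:2302.01426.

\bibitem{ACR} M.~J.~Ablowitz, J.~T.~Cole, I.~Rumanov, On the Whitham system for the (2+1)-dimensional nonlinear Schr\"odinger equation, arXiv:2109.09719.

\bibitem{AR} C.~Audiard, L.~M.~Rodrigues, About plane periodic waves of the nonlinear Schr\"odinger equations, arXiv:2105.08341.

\bibitem{BCLR} G.~Biondini, A.~Chernyavsky, H.~Lin, J.~Ringland, Whitham modulation theory for the Davey--Stewartson system and stability analysis of its periodic traveling wave solutions, arXiv:2610.06403.

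\bibitem{BK} A.~I.~Bobenko, S.~B.~Kuksin, Finite-gap periodic solutions of the KdV equation are nondegenerate, Phys.~Lett.~A 161 (1991).

\bibitem{CS} J.~D.~Carter, H.~Segur, Instabilities in the two-dimensional cubic nonlinear Schr\"odinger equation, Phys.~Rev.~E 68 (2003).

\bibitem{Fay} J.~D.~Fay, {\it Theta Functions on Riemann Surfaces}, Springer, 1973.

\bibitem{FFM} H.~Flaschka, M.~G.~Forest, D.~W.~McLaughlin, Multiphase averaging and the inverse spectral solution of the Korteweg--de Vries equation, Comm.~Pure Appl.~Math.~33 (1980).

\bibitem{FL} M.~G.~Forest, J.-E.~Lee, Geometry and modulation theory for the periodic nonlinear Schr\"odinger equation, IMA Vol.~Math.~Appl.~2, Springer, 1986.

\bibitem{GK} B.~Gr\'ebert, T.~Kappeler, {\it The Defocusing NLS Equation and Its Normal Form}, European Mathematical Society, 2014.

\bibitem{Gr} E.~Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm.~Pure Appl.~Math.~53 (2000).

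\bibitem{GHHMP} M.~Guardia, Z.~Hani, E.~Haus, A.~Maspero, M.~Procesi, Strong nonlinear instability and growth of Sobolev norms near quasiperiodic finite-gap tori for the 2D cubic NLS equation, arXiv:1810.03694.

\bibitem{HSS} S.~Hakkaev, M.~Stanislavova, A.~Stefanov, Transverse instability for periodic waves of KP-I and Schr\"odinger equations, arXiv:1012.3065.

\bibitem{Hu} G.~Huang, Long-time stability of KdV actions near finite-gap tori under Hamiltonian perturbations, arXiv:2610.34601.

\bibitem{KMMT} T.~Kappeler, A.~Maspero, J.-C.~Molnar, P.~Topalov, On the convexity of the KdV Hamiltonian, arXiv:1502.05857.

\bibitem{Ko} E.~L.~Korotyaev, Hamiltonian and small action variables for periodic dNLS, arXiv:0911.5235.

\bibitem{KT} E.~A.~Kuznetsov, S.~K.~Turitsyn, Instability and collapse of solitons in media with a defocusing nonlinearity, Sov.~Phys.~JETP 67 (1988).

\bibitem{Le} C.~D.~Levermore, The hyperbolic nature of the zero dispersion KdV limit, Comm.~Partial Differential Equations 13 (1988).

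\bibitem{MP} A.~Maspero, M.~Procesi, Long time stability of small finite gap solutions of the cubic nonlinear Schr\"odinger equation on $\mathbb T^2$, arXiv:1710.08168.

\bibitem{Mo} J.-C.~Molnar, New estimates of the nonlinear Fourier transform for the defocusing NLS equation, arXiv:1403.1369.

\bibitem{RT} F.~Rousset, N.~Tzvetkov, Transverse nonlinear instability for two-dimensional dispersive models, arXiv:math/0612494.

\bibitem{SS} C.~Sulem, P.-L.~Sulem, {\it The Nonlinear Schr\"odinger Equation}, Springer, 1999.

\bibitem{Ta} L.~Tartar, Compensated compactness and applications to partial differential equations, Heriot-Watt Symposium IV, Pitman, 1979.

\bibitem{TCD} R.~J.~Thelwell, J.~D.~Carter, B.~Deconinck, Instabilities of one-dimensional stationary solutions of the cubic nonlinear Schr\"odinger equation, J.~Phys.~A 39 (2006).

\bibitem{Wh} G.~B.~Whitham, {\it Linear and Nonlinear Waves}, Wiley, 1974.

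\bibitem{ZR} V.~E.~Zakharov, A.~M.~Rubenchik, Instability of waveguides and solitons in nonlinear media, Sov.~Phys.~JETP 38 (1974).

\end{thebibliography}

\end{document}
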